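# Desingularized $p$-adic multiple $L$-functions and their values at all integer points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusho, Komori, Matsumoto and Tsumura (FKMT) constructed $p$-adic multiple $L$-functions $L_{p,r}$ depending on an auxiliary parameter $c$. They expressed the integer values through $p$-adic multiple polylogarithms when $c>1$ is an integer and all parameters $\gamma_j$ equal $1$, and they asked whether $(c-1)^{-r}L_{p,r}$ converges as $c\to1$. We prove that it converges to an analytic function, and we evaluate this function at all integer points. More generally, we treat Shintani series with arbitrary rational linear forms and periodic coefficients. Each integer value is a finite linear combination of $p$-adic cyclotomic multiple zeta values, and the same combination of complex cyclotomic multiple zeta values gives the corresponding complex value.

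## 1. Introduction

Let $p$ be a prime. Put $q=p$ for odd $p$, $q=4$ for $p=2$, and $\rho_0=p^{-1/(p-1)}$. Write $x=\omega(x)\langle x\rangle$ on $\mathbb Z_p^\times$, where $\omega$ is the Teichmüller character. All powers of $\omega$ are extended by $0$ on $p\mathbb Z_p$. Let $\mathbb N=\{0,1,2,\dots\}$. Fix embeddings of $\mathbb K=\mathbb Q^{\rm ab}$ in $\mathbb C$ and $\mathbb C_p$, and a branch of the $p$-adic logarithm.

### 1.1. Previous results

Coleman [8] proved that $L_p(n,\omega^{1-n})=(1-p^{-n})\zeta_p(n)$ for $n\ge2$, where $\zeta_p(n)$ is the value of the $p$-adic polylogarithm at $1$. FKMT [1, 3] defined
$$L_{p,r}(s;\omega^{k};\gamma;c)=\int_{\mathbb Z_p^r}\prod_{j=1}^r\omega^{k_j}(y_j)\langle y_j\rangle^{-s_j}\,d\mathfrak m_c^{\otimes r}(x),\qquad y_j=\gamma_1x_1+\dots+\gamma_jx_j,$$
where $\mathfrak m_c$ is Mazur's measure. Beyond interpolation at non-positive integers, the following results are known. All of them assume that $\gamma=(1,\dots,1)$, that $k=-n$, and that $c>1$ is an integer prime to $p$.

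- The main theorem of FKMT ([1, §4], [3, Theorem 3.41]) expresses the value at a positive integer point $n$ through $p$-adic multiple polylogarithms at $cp$-th roots of unity. We follow the published version [3], which uses star polylogarithms.
- In [4] they extended this to all $n\in\mathbb Z^r$.
- Furusho and Jarossay [5] expanded the values at positive $n$ as infinite series of cyclotomic multiple harmonic values. Fan [6] made the coefficients explicit.

For $r=1$ the parameter $c$ contributes only an elementary factor, which is why Coleman's formula is free of it. In higher depth FKMT removed $c$ on the complex side, by dividing by $(c-1)^r$ and letting $c\to1$. The result is their entire *desingularized multiple zeta function* $\zeta_r^{\rm des}$ [1, 2]. At the end of [1, §2.2] they posed the following problem, of which I know no solution in the literature.

> **Problem.** Does $(c-1)^{-r}L_{p,r}(s;\omega^k;\gamma;c)$ converge as $c\to1$ in $\mathbb Z_p^\times$?

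They settled the cases $r=1$ and $s\in\mathbb Z_{\le0}^r$.

On the complex side, Terasoma [7] proved that absolutely convergent zeta values of rational cones are $\mathbb K$-linear combinations of cyclotomic multiple zeta values.

### 1.2. The setting

Fix a positive multiple $N$ of $q$. The ring $X=\varprojlim_h\mathbb Z/Np^h\mathbb Z$ is the product of a finite ring and $\mathbb Z_p$. When an element of $X$ is used as a number, we mean its $\mathbb Z_p$-component. For $c\in X^\times$, Mazur's measure is given by
$$\mathfrak m_c(a+N'X)=\frac{a-ca'}{N'}+\frac{c-1}{2},$$
where $N'=Np^h$, $0\le a,a'<N'$ and $ca'\equiv a \pmod{N'}$.

Let $L_j(x)=\beta_j+\sum_{i=1}^r\gamma_{ji}x_i$, for $1\le j\le d$, have coefficients in $\mathbb Z_p$. Let $\phi:(\mathbb Z/N\mathbb Z)^r\to\mathbb K$ satisfy
$$\phi(x)\ne0\ \Longrightarrow\ L_1(x),\dots,L_d(x)\in\mathbb Z_p^\times.\tag{1}$$
An expression containing the factor $\phi(x)$ is read as $0$ wherever $\phi(x)=0$. When $c-1\neq0$ in $\mathbb Z_p$, put
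$$f_s=\phi\prod_{j=1}^d\langle L_j\rangle^{-s_j},\qquad Z_p(s;\phi;c)=(c-1)^{-r}\int_{X^r}f_s\,d\mathfrak m_c^{\otimes r}.$$
Here $s$ lies in $\mathfrak X=\{s\in\mathbb C_p^d:|s_j|<q\rho_0\}$, which contains $\mathbb Z_p^d$. Such $p$-adic Shintani functions go back to Cassou-Noguès [12]. The choice $N=q$, $d=r$, $L_j=y_j$ and $\phi=\prod_j\omega^{k_j}(y_j)$ gives $Z_p=(c-1)^{-r}L_{p,r}$.

### 1.3. New results

**Theorem A.** *For $c\in1+pNX$ with $c\neq1$, the function $Z_p(s;\phi;c)$ is given by a power series in $s$ and $c-1$ that converges on $\mathfrak X\times\{|c-1|<|N|\}$. In particular, the limit as $c\to1$ exists and is analytic on $\mathfrak X$. It equals the Volkenborn integral*
$$Z_p(s;\phi;1):=(-1)^r\int_{X^r}x_1\cdots x_r\,f_s(x)\,dx .$$

This answers the Problem affirmatively for all $r,k,\gamma$.

Now suppose that the $L_j$ have rational coefficients. Suppose also that $c$ is a positive rational number whose numerator and denominator are prime to $N$. **The value $c=1$ is allowed.** Define
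$$(\Delta_cg)(x)=\frac{c\,g(cx)-g(x)}{c-1}\quad(c\ne1),\qquad \Delta_1g=(xg)'.$$
Let $\boldsymbol\Delta_c$ denote $\Delta_c$ applied in each of the $r$ variables. Periodic factors are treated as constants under differentiation.

For the complex function we need the condition

**(P)** all $\beta_j,\gamma_{ji}$ are $\ge0$, and every $x_i$ occurs in some $L_j$.

Under (P), for $\psi$ satisfying (1) and $\Re s_j>r$, put
$$Z_\infty(s;\psi;c)=\sum_{m\in\mathbb N^r}\boldsymbol\Delta_c\Bigl(\psi\prod_jL_j^{-s_j}\Bigr)(m).$$
This extends to an entire function (Proposition 8). For $c=1$ and $L_j=y_j$, the same series with coefficient $1$ and all $m_i\ge1$ is $\zeta_r^{\rm des}$. Thus $Z_\infty(s;\psi;1)$ is a twisted star version of $\zeta_r^{\rm des}$ with the Euler factors at $p$ removed. Section 7 treats the version with $m_i\ge1$.

An *index* $\alpha$ consists of positive integers $k_1,\dots,k_e$ and roots of unity $\xi_1,\dots,\xi_e$ with $(k_e,\xi_e)\ne(1,1)$. Its weight is $\sum k_i$. The cyclotomic multiple zeta values $\zeta_\infty(\alpha)$ and $\zeta_p(\alpha)$ are the values at $t=1$ of the complex and Coleman continuations of
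$$\sum_{0<m_1<\dots<m_e}\frac{\xi_1^{m_1}\cdots\xi_e^{m_e}}{m_1^{k_1}\cdots m_e^{k_e}}\,t^{m_e}$$
(see §3.2). The empty index has value $1$.

**Theorem B.** *Let the $L_j$ and $c$ be rational as above, and let $n\in\mathbb Z^d$. Put $\phi_n=\phi\prod_j\omega^{n_j}(L_j)$. There are effectively computable $C_\alpha\in\mathbb K$, almost all zero, such that*
$$Z_p(n;\phi;c)=\sum_\alpha C_\alpha\,\zeta_p(\alpha)$$
*and, if (P) holds,*
$$Z_\infty(n;\phi_n;c)=\sum_\alpha C_\alpha\,\zeta_\infty(\alpha).$$
*Put $W=\sum_j\max(n_j,0)$. The weights that occur are at most $W$ if $c\ne1$ or $W=0$, and at most $W+r$ otherwise.*

For $W=0$ this is the interpolation property: the two values are the same algebraic number. Compared with [3, 4], Theorem B allows $c=1$, all rational $\gamma$, all Dirichlet characters, and all rational linear forms, including those of Mordell–Tornheim and Witten type.

In the Euler–Zagier case we obtain a closed formula. Let $L_j=y_j$ with positive integers $\gamma_j$; positive rational $\gamma_j$ reduce to this case by homogeneity. The integer points of the domain of absolute convergence form the set
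$$\mathcal D_r=\Bigl\{k\in\mathbb Z^r:\ \sum_{i\ge j}(k_i-1)\ge1\text{ for all }j\Bigr\}.$$
It contains all positive $k$ with $k_r\ge2$. For $k\in\mathbb Z^r$ put
$$\mathrm{Li}^\star_k(\psi;t)=\sum_{m\in\mathbb N^r}\frac{\psi(m)\,t^{y_r(m)}}{y_1(m)^{k_1}\cdots y_r(m)^{k_r}}.$$
For $k\in\mathcal D_r$, its Coleman continuation has a value $\zeta_p^\star(k;\psi)$ at $t=1$ (Lemma 9; compare [13]). As in [1, §1.4], define integers $a_{l,h}$ by
$$\prod_{i=1}^r\Bigl(1-(u_iv_i+\dots+u_rv_r)(v_i^{-1}-v_{i-1}^{-1})\Bigr)=\sum_{l,h}a_{l,h}\,u^lv^h,\qquad v_0^{-1}=0.\tag{2}$$

**Theorem C.** *For $n\in\mathcal D_r$, with $(x)_l$ the Pochhammer symbol,*
$$Z_p(n;\phi;1)=\sum_{l,h}a_{l,h}\prod_{j=1}^r(n_j)_{l_j}\cdot\zeta_p^\star(n+h;\phi_n).$$
*Every $n+h$ that occurs lies in $\mathcal D_r$.*

These are exactly the coefficients of the complex desingularization formula [2, Theorem 3.8]. For $r=1$, Theorem C gives Coleman's formula multiplied by $1-n$. For $r=2$ it gives
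$$\begin{aligned}\lim_{c\to1}\frac{L_{p,2}(a,b;\omega^{-a},\omega^{-b};1,1;c)}{(c-1)^2}={}&(a-1)(b-1)\,T(a,b)+b(b+1-a)\,T(a-1,b+1)\\&-b(b+1)\,T(a-2,b+2).\end{aligned}$$
Here $T(a,b)$ is the Coleman value at $t=1$ of $\sum t^{y_2}y_1^{-a}y_2^{-b}$, summed over $0<y_1\le y_2$ with $p\nmid y_1y_2$.

**Method.** As in [8] and [3], we compare an overconvergent function with a Coleman function. For $c=1$, however, the point $t=1$ lies in a residue disc containing singularities, and the overconvergent functions are not defined at that point. We form a combination of these functions and powers of $\log t$ that extends analytically from a boundary annulus to the whole disc. We then apply the identity principle a second time, inside the disc.

## 2. Proof of Theorem A

For $0\le a<N$ and $k\in\mathbb N$, let $e_{a,k}$ be the function supported on $a+NX$ with $e_{a,k}(a+Ny)=y^k$. Let $\mathcal A_r$ be the $\mathbb C_p$-Banach space of functions on $X^r$ with orthonormal basis $\prod_ie_{a_i,k_i}(x_i)$. It is a finite product of Tate algebras, and piecewise polynomials are dense in it.

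Multiplication by $x_i$, the derivative $\partial_i$, and the substitution $x_i\mapsto cx_i$ for $c\in X^\times$ are continuous on $\mathcal A_r$. Continuous functionals on $\mathcal A_1$ have a tensor product on $\mathcal A_r$, whose norm is at most the product of their norms.

The Volkenborn integral is
$$\int_Xg\,dx=\lim_{h\to\infty}\frac1{Np^h}\sum_{0\le x<Np^h}g(x).$$
Induction on $h$ gives $\sum_{0\le y<p^h}y^k\equiv0\pmod{p^{h-1}}$. So these Riemann sums are functionals of norm at most $p/|N|$ on $\mathcal A_1$. On $e_{a,k}$ they converge to $B_k/N$, where $B_k$ is the Bernoulli number. Hence they converge on all of $\mathcal A_1$, and the limit has norm at most $p/|N|$. The integral on $X^r$ is its tensor power. The moments are given by
$$V_a(u):=\frac{ue^{au}}{e^{Nu}-1}=\sum_{k\ge0}\frac{u^k}{k!}\int_{a+NX}x^k\,dx.\tag{3}$$

The next lemma is a form of the classical relation between Bernoulli distributions [14, Chapter 2].

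**Lemma 1.** *For $g\in\mathcal A_1$ and $c\in X^\times$,*
$$\int_X g'\,d\mathfrak m_c=\int_X\bigl(g(x)-g(cx)\bigr)\,dx.$$

*Proof.* Take $N',a,a'$ as in the definition of $\mathfrak m_c$. The map $a\mapsto a'$ is a permutation, and uniformly in $a$,
$$g(a)-g(ca')=(a-ca')g'(a)+O(|N'|^2).$$
Sum over $a$ and divide by $N'$. The right side becomes
$$\sum_ag'(a)\,\mathfrak m_c(a+N'X)-\frac{c-1}2\sum_ag'(a)+O(|N'|).$$
Since $\sum_ag'(a)=O(|N'|)$, the lemma follows as $h\to\infty$. ∎

Put $\nu_c=\mathfrak m_c/(c-1)$ for $c\ne1$, and put $\nu_1(f)=-\int_Xxf\,dx$.

Let $c\in1+pNX$ with $c\neq 1$, so that $x$ and $cx$ always lie in the same class modulo $N$. Let $f$ be a piecewise polynomial. Apply Lemma 1 to a piecewise polynomial primitive of $f$ and use Taylor's formula. This gives
$$\nu_c(f)=\sum_{l\ge0}(c-1)^l\nu^{(l)}(f),\qquad \nu^{(l)}(f)=-\frac1{l+1}\int_Xx^{l+1}\frac{f^{(l)}(x)}{l!}\,dx .$$
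Since $\|f^{(l)}/l!\|\le|N|^{-l}\|f\|$, we have $\|\nu^{(l)}\|\le p(l+1)|N|^{-l-1}$. The series therefore converges in operator norm for $|c-1|<|N|$, and the identity holds on all of $\mathcal A_1$. Taking tensor powers, $\nu_c^{\otimes r}$ is a power series in $c-1$ on the same disc, with constant term $\nu_1^{\otimes r}$.

On a class $a+NX^r$ where $\phi\ne0$, we have $L_j(a+Ny)=L_j(a)(1+T_j(y))$, where $T_j$ is linear with coefficients in $q\mathbb Z_p$. So $\log\langle L_j\rangle$ is a power series in $y$ of norm at most $1/q$. Consequently
$$f_s=\phi\prod_j\exp(-s_j\log\langle L_j\rangle)$$
is a power series in $s$ with coefficients in $\mathcal A_r$. The coefficient of $s^k$ has norm at most $\|\phi\|\prod_j(q\rho_0)^{-k_j}$. Applying the power series $\nu_c^{\otimes r}$ to it proves Theorem A. ∎

In all cases, including $c=1$, we now have $Z_p(s;\phi;c)=\nu_c^{\otimes r}(f_s)$.

## 3. Cyclotomic hyperlogarithms

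### 3.1. Sums over rational polyhedra

Let $\mathcal R\subset\mathbb K(t)$ be the ring of rational functions whose finite poles lie at $0$ or at roots of unity. We use words $w$ whose letters are $0$ or roots of unity. For words that do not begin with $0$, define $I_w\in\mathbb K[[t]]$ by
$$I_\emptyset=1,\qquad I_{wa}(t)=\int_0^tI_w(u)\frac{du}{u-a}.$$
The word $a_10^{k_1-1}\cdots a_e0^{k_e-1}$, with $a_i=(\xi_i\cdots\xi_e)^{-1}$, gives $(-1)^e$ times the multiple polylogarithm of §1.3. Indices correspond to words that do not end in $1$.

Let $\mathcal H_n\subset\mathbb K((t))$ be the $\mathcal R$-span of the $I_w$ of length $|w|\le n$. Put $\mathcal H_{-1}=0$ and $\mathcal H=\bigcup_n\mathcal H_n$.

**Lemma 2.** *The space $\mathcal H_n$ is stable under $t\mapsto t^M$ for integers $M\ge1$. If $F\in\mathbb K((t))$ and $F'\in\mathcal H_{n-1}$, then $F\in\mathcal H_n$.*

*Proof.* The first statement follows from $d\log t^M=M\,d\log t$ and, for $a\ne0$, $d\log(t^M-a)=\sum_{\xi^M=a}d\log(t-\xi)$.

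For the second, let $R\in\mathcal R$ and write $R=Q'+\sum_ar_a/(t-a)$ with $Q\in\mathcal R$ and $r_a\in\mathbb K$. We have $Q'I_w=(QI_w)'-QI_w'$, where $QI_w'\in\mathcal H_{|w|-1}$. Also $I_w/(t-a)=I_{wa}'$, unless $w$ is empty and $a=0$. By induction on length, every element of $\mathcal H_{n-1}$ has the form $G'+\kappa/t$ with $G\in\mathcal H_n$ and $\kappa\in\mathbb K$. If this element is $F'$, its residue $\kappa$ vanishes, so $F-G$ is constant. ∎

Let $\widetilde{\mathcal H}_n$ be the set of Puiseux series $F(z)$ such that $F(t^M)\in\mathcal H_n$ for some $M\geq1$. By Lemma 2 it is a $\mathbb K$-vector space. It is stable under multiplication by $z^\kappa$ and $(1-z^\kappa)^{-1}$ for $\kappa\in\mathbb Q^\times$. Put $\theta=z\,d/dz$. Applying Lemma 2 to $z^\kappa F$ gives, for $\kappa\in\mathbb Q$,
$$(\theta+\kappa)F\in\widetilde{\mathcal H}_{n-1}\ \Longrightarrow\ F\in\widetilde{\mathcal H}_n.\tag{4}$$

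The next proposition is a generating-series form of Terasoma's theorem [7], with a different proof. Its second case adapts the familiar translation argument for lattice-point generating functions.

**Proposition 3.** *Let $\Pi\subset\mathbb R^r$ be a rational polyhedron, $\psi:\mathbb Z^r\to\mathbb K$ a function periodic modulo some integer, and $P\in\mathbb K[x_1,\dots,x_r]$. Let $\lambda,\ell_1,\dots,\ell_n$ be rational affine forms. Assume that $\Pi\cap\{\lambda\le T\}$ is bounded for every $T$. Assume also that no $\ell_j$ vanishes at a point of $\Pi\cap\mathbb Z^r$ where $\psi\ne0$. Then*
$$F(z)=\sum_{x\in\Pi\cap\mathbb Z^r}\frac{\psi(x)P(x)}{\ell_1(x)\cdots\ell_n(x)}\,z^{\lambda(x)}\ \in\ \widetilde{\mathcal H}_n .$$

*Proof.* We use lexicographic induction on $(r,n,\deg P)$. The cases $r=0$ and $P=0$ are trivial.

*Case 1: the linear part of $\lambda$ is in the span of the linear parts of the $\ell_j$.* Write $\lambda+\kappa=\sum_jc_j\ell_j$ with $\kappa,c_j\in\mathbb Q$. Then $(\theta+\kappa)F=\sum_jc_jF_j$, where $F_j$ is the same sum with the factor $\ell_j$ omitted. By induction the right side lies in $\widetilde{\mathcal H}_{n-1}$; it is $0$ if $n=0$. Now apply (4).

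*Case 2: otherwise.* There is a period $v\in\mathbb Z^r$ of $\psi$ such that $\ell_j(x+v)=\ell_j(x)$ for all $j$, and $\lambda(x+v)=\lambda(x)+\kappa$ with $\kappa\ne0$. Put $g(x)=\psi(x)z^{\lambda(x)}/\prod_j\ell_j(x)$, so that $g(x+v)=z^\kappa g(x)$. With all sums over lattice points,
$$(1-z^\kappa)F=\sum_{\Pi}\bigl(P(x)-P(x-v)\bigr)g(x)+\Bigl(\sum_\Pi-\sum_{\Pi+v}\Bigr)P(x-v)g(x).$$
The first sum lies in $\widetilde{\mathcal H}_n$ by induction on $\deg P$.

Write $\Pi=\bigcap_i\{h_i\ge0\}$ with finitely many integral affine forms $h_i$. Suppose that a lattice point $x$ lies in exactly one of $\Pi$ and $\Pi+v$. Then, for some nonconstant $h_i$, exactly one of $h_i(x)$ and $h_i(x-v)$ is negative. Their difference does not depend on $x$, so the integer $h_i(x)$ is bounded. All such $x$ therefore lie in a finite union of rational hyperplanes, and the last two sums may both be restricted to this union.

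By inclusion–exclusion, they become an integral combination of sums over $\Pi\cap H$ or $(\Pi+v)\cap H$, where $H$ is a proper rational affine subspace. If $H\cap\mathbb Z^r$ is nonempty, identify it affinely with $\mathbb Z^{\dim H}$. The hypotheses are preserved, so these sums lie in $\widetilde{\mathcal H}_n$ by induction on $r$. Finally, divide by $1-z^\kappa$. ∎

### 3.2. Continuation and constant terms

A *domain* will mean a nonempty set obtained from $\mathbb C_p$, or from an open disc, by removing finitely many points and closed discs. All radii lie in $p^{\mathbb Q}$. The associated Berkovich curves are smooth, connected and simply connected.

We use the integration theory of Coleman [8] and Coleman–de Shalit [9], in the form given by Berkovich [10, Theorems 1.6.1 and 1.6.2], which does not assume good reduction. It attaches to each domain $V$ a ring $\mathcal S(V)$ of locally analytic functions with the following properties.

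- **(C1)** $\mathcal S(V)$ contains the rigid analytic functions on $V$, and $\log(t-a)$ for $a\notin V$. These rings are stable under differentiation and under restriction to subdomains.
- **(C2)** The map $d/dt:\mathcal S(V)\to\mathcal S(V)$ is surjective, with kernel $\mathbb C_p$.
- **(C3)** An element of $\mathcal S(V)$ that vanishes on a nonempty open disc is zero.

Let $\Sigma$ be a finite set containing $0$, $1$, and all letters and poles under consideration. By induction and (C2), the series $I_w$ has a unique continuation $I_w^p\in\mathcal S(\mathbb C_p\setminus\Sigma)$. Let $I_w^\infty$ be its complex sum on $0<t<1$.

For $F=\sum R_wI_w\in\mathcal H$ and $\bullet\in\{\infty,p\}$, put $F^\bullet=\sum R_wI_w^\bullet$. By (C3) this is well defined and respects products and derivatives. We use the same notation when $R_w\in\mathcal R[\log t]$.

Put $\tau=1-t$. We consider expansions at $t=1$ of the form $\sum_{j\ge j_0}\tau^jP_j(\log\tau)$, where the $P_j$ are polynomials of bounded degree. Such an expansion is unique. Indeed, $\log\tau$ is transcendental over the meromorphic germs, because $1/\tau$ has no meromorphic primitive. Write $\operatorname{CT}$ for the constant term $P_0(0)$, and $\operatorname{ord}$ for the least $j$ with $P_j\ne0$. Termwise differentiation gives
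$$\operatorname{ord}F'\ge\operatorname{ord}F-1,\qquad \operatorname{ord}(F-\operatorname{CT}F)\ge\operatorname{ord}F'+1.\tag{5}$$

For every word, define $J_w\in\mathbb K[[\tau]][\log\tau]$ by $J_\emptyset=1$, $dJ_{wa}=J_w\,dt/(t-a)$ and $\operatorname{CT}J_{wa}=0$. These series converge near $t=1$ for both absolute values. Induction on length, using (C2) on a small punctured disc when $\bullet=p$, gives
$$I_w^\bullet=\sum_{w=w'w''}\operatorname{CT}(I_{w'}^\bullet)\,J_{w''}\quad\text{near }t=1.\tag{6}$$
If $w$ does not end in $1$, then (5) shows that $I_w^\bullet-\operatorname{CT}I_w^\bullet$ has order at least $1$. The constant term is then what we call the value at $t=1$, as in [11]. This defines $\zeta_\bullet(\alpha)$.

**Lemma 4.** *Let $G=\sum_{|w|\le n}R_wI_w$ be a finite sum with $R_w\in\mathcal R[\log t]$. There are $C_\alpha\in\mathbb K$, for finitely many indices of weight at most $n$, such that $\operatorname{CT}G^\bullet=\sum_\alpha C_\alpha\zeta_\bullet(\alpha)$ for both $\bullet=\infty$ and $\bullet=p$.*

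*Proof.* Each $R_w$ expands in $\mathbb K((\tau))$. By (6),
$$\operatorname{CT}G^\bullet=\sum_{w',w''}\operatorname{CT}(R_{w'w''}J_{w''})\,\operatorname{CT}I_{w'}^\bullet .$$
The first factor lies in $\mathbb K$ and does not depend on $\bullet$.

It remains to remove the words $w1^k$, where $k\ge1$ and $w$ does not end in $1$. Since $I_1^\bullet=\log\tau$, the product $I^\bullet_{w1^{k-1}}I^\bullet_1$ has constant term $0$. By the shuffle formula, this product is $kI_{w1^k}^\bullet$ plus terms of the same length with fewer final letters $1$. Induction on $k$ completes the proof. ∎

## 4. The $p$-adic integral as a constant term

From now on $c$ is positive and rational, as in §1.3. For $g\in\mathcal A_r$ and $b\in\mathbb Z_{>0}^r$, put
$$F(g,b;t)=\sum_{m\in\mathbb N^r}g(m)\,t^{b\cdot m}.$$

**Lemma 5.** *Let $\Gamma$ be a finite set of positive integers, and put*
$$U=\{t\in\mathbb C_p:|t^{Ne}-1|>\rho_0\text{ for all }e\in\Gamma\}.$$
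*Then $U$ is a domain. It contains $\{|t|<1\}$ and an annulus $A=\{\eta<|t-1|<1\}$. For $b\in\Gamma^r$, the series $F(g,b;t)$ extends to a rigid analytic function $F^\dagger(g,b;t)$ on $U$. On each affinoid in $U$, this function is bounded by a constant times $\|g\|$.*

*Proof.* The set $\{|t^{Ne}-1|\le\rho_0\}$ is a finite union of closed discs centred at roots of unity. Their radii are less than $1$, since they do not contain $0$. This gives the assertions about $U$.

If $g=\prod_ie_{a_i,k_i}(x_i)$, then $F(g,b;t)=\prod_it^{a_ib_i}Q_{k_i}(t^{Nb_i})$, where
$$Q_k(z)=\sum_{y\ge0}y^kz^y=\sum_{j=0}^kS(k,j)\,\frac{j!\,z^j}{(1-z)^{j+1}}$$
and the Stirling numbers $S(k,j)$ are integers. If $\rho_0<\rho<1$ and $|z-1|\ge\rho$, then
$$|Q_k(z)|\le\sup_j|j!|\,\rho^{-j-1}.$$
This bound is independent of $k$, and it is finite because $|j!|^{1/j}\to\rho_0$. Now expand $g$ in the orthonormal basis. ∎

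Choose $b\in\mathbb Z_{>0}^r$ with $cb\in\mathbb Z^r$. For $f\in\mathcal A_r$ consider
$$E_f(t)=\sum_{m\in\mathbb N^r}\boldsymbol\Delta_c\bigl(f(x)\,t^{b\cdot x}\bigr)\Big|_{x=m}.$$
To write this out, let $I$ run over the subsets of $\{1,\dots,r\}$. Let $c_I$ multiply the coordinates in $I$ by $c$, and put $\partial_I=\prod_{i\in I}\partial_i$. Then
$$E_f=\begin{cases}\displaystyle(c-1)^{-r}\sum_I(-1)^{r-|I|}c^{|I|}\,F(f\circ c_I,\,c_Ib;\,t),&c\ne1,\\[3mm]\displaystyle\sum_I\Bigl(\prod_{i\notin I}b_i\log t\Bigr)F\bigl(\partial_I(x_1\cdots x_rf),\,b;\,t\bigr),&c=1.\end{cases}\tag{7}$$

In Lemma 5 take $\Gamma=\{b_i,cb_i:1\le i\le r\}$. The function $\log t$ is rigid analytic on $D=\{|t-1|<1\}$. Replacing each $F$ in (7) by $F^\dagger$ therefore defines a rigid analytic function $E_f^\dagger$ on the annulus $A\subset D$.

**Proposition 6.** *For every $f\in\mathcal A_r$, the function $E_f^\dagger$ extends to a rigid analytic function on $D$. Its value at $t=1$ is $\nu_c^{\otimes r}(f)$.*

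*Proof.* First let $r=1$ and $f=x^k\mathbf 1_{a+NX}$ with $0\le a<N$. Choose $0\le a'<N$ with $ca'\equiv a\pmod N$. Write $z=t^b$, $z^c=t^{bc}$, $\log z=b\log t$ and $\theta=z\,d/dz$. Summing geometric series gives $E_f^\dagger=\theta^kH_a$, where
$$H_a=\frac1{c-1}\Bigl(\frac{z^a}{z^N-1}-\frac{c\,z^{ca'}}{z^{cN}-1}\Bigr)\quad(c\ne1),\qquad H_a=-\theta\Bigl(\frac{z^a\log z}{z^N-1}\Bigr)\quad(c=1).\tag{8}$$

Since $c$ is a $p$-adic unit, $t^{bN}-1$ and $t^{bcN}-1$ have the same zeros in $D$. These zeros are simple. They are the roots of unity $\xi$ of $p$-power order with $\xi^{bN}=1$.

If $c=1$, the poles cancel because $\log\xi=0$. If $c\ne1$, the two fractions in (8) have residues $\xi^{ba+1}/(bN)$ and $\xi^{bca'+1}/(bN)$ at $t=\xi$. These agree because $bca'\equiv ba\pmod{bN\mathbb Z_p}$. So $H_a$ is analytic on $D$, and hence so is $\theta^kH_a$.

Near $t=1$ put $z=e^u$, so that $\theta=d/du$. Then
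$$H_a=\frac{V_a(u)-V_{a'}(cu)}{(c-1)u}\quad(c\ne1),\qquad H_a=-V_a'(u)\quad(c=1).$$
For $c=1$, (3) shows that the $k$-th derivative at $u=0$ is $-\int_{a+NX}x^{k+1}dx=\nu_1(f)$. For $c\ne1$, it is
$$\frac1{(c-1)(k+1)}\Bigl(\int_{a+NX}x^{k+1}dx-c^{k+1}\int_{a'+NX}x^{k+1}dx\Bigr).$$
This equals $\nu_c(f)$, by Lemma 1 applied to $g=xf/(k+1)$.

Both $E_f^\dagger$ and $\nu_c^{\otimes r}(f)$ are linear in $f$, and both factor when $f$ is a product of functions of separate variables. So the proposition holds for all piecewise polynomials on $X^r$.

For general $f$, choose piecewise polynomials $g_j\to f$ in $\mathcal A_r$. By Lemma 5 and (7), $E^\dagger_{g_j}\to E_f^\dagger$ uniformly on every circle $|t-1|=\sigma$ with $\eta<\sigma<1$ and $\sigma\in p^{\mathbb Q}$. By the maximum modulus principle, the extensions of the $E_{g_j}^\dagger$ form a Cauchy sequence on every closed disc $|t-1|\le\sigma$. Their limit is analytic on $D$ and extends $E_f^\dagger$. Its value at $1$ is $\lim_j\nu_c^{\otimes r}(g_j)=\nu_c^{\otimes r}(f)$. ∎

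**Proposition 7.** *If every series $F$ in (7) belongs to $\mathcal H$, then $\operatorname{CT}E_f^p=\nu_c^{\otimes r}(f)$.*

*Proof.* For each such $F$, both $F^p$ and $F^\dagger$ belong to $\mathcal S(U\setminus\Sigma)$, and they agree near $0$. By (C3) they agree on $U\setminus\Sigma$. Hence $E_f^p=E_f^\dagger$ on $A\setminus\Sigma$.

Both $E_f^p$ and the extension given by Proposition 6 belong to $\mathcal S(D\setminus\Sigma)$. They agree on $A\setminus\Sigma$, so by (C3) they agree on $D\setminus\Sigma$. Thus the expansion of $E_f^p$ at $1$ is the Taylor series of that extension. ∎

## 5. The complex value as a constant term

The continuation argument below is the usual Mellin transform argument; compare [2, 4].

**Proposition 8.** *Assume (P). Then $Z_\infty(s;\psi;c)$ is entire. For every $s\in\mathbb C^d$, it is the limit as $\varepsilon\to0^+$ of*
$$Z(s,\varepsilon)=\sum_{m\in\mathbb N^r}\boldsymbol\Delta_c\Bigl(\psi\,e^{-\varepsilon b\cdot x}\prod_jL_j^{-s_j}\Bigr)(m).$$

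*Proof.* Consider the points $x=c_Im$ with $\psi(x)\ne0$. There the $L_j(x)$ are positive rationals with bounded denominators, so they are bounded away from $0$. By (P), $\prod_jL_j(x)\gg1+\sum_im_i$. The quantities $\gamma_{ji}x_i/L_j(x)$ and $\varepsilon x_ie^{-\varepsilon b_ix_i}$ are bounded.

It follows that for $\Re s_j>r$ the series converges absolutely and uniformly in $\varepsilon\in[0,1]$. So the limit formula holds in that region. For $\varepsilon>0$ the series is entire in $s$.

Put $K_a(y)=H_a|_{z=e^{-y}}$, with $H_a$ as in (8). This function is real analytic on $\mathbb R$. It and each of its derivatives are bounded on $[0,\infty)$. They decay exponentially if $a\ne0$, since then also $a'\neq0$. Define
$$G(u,\varepsilon)=\sum_{a\in\{0,\dots,N-1\}^r}\psi(a)\,e^{-\sum_j\beta_ju_j}\prod_{i=1}^rK_{a_i}\Bigl(\varepsilon b_i+\sum_j\gamma_{ji}u_j\Bigr).$$
If $\psi(a)\ne0$, then $L_j(a)\ne0$ for each $j$. So either $\beta_j>0$, or some $i$ has $a_i\ne0$ and $\gamma_{ji}>0$. Hence there is $\delta>0$ such that $G$ and each of its $u$-derivatives are $O(e^{-\delta\sum_ju_j})$ on $[0,\infty)^d$, uniformly for $\varepsilon\in[0,1]$.

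For $\varepsilon>0$ and $\Re s_j>0$, insert $L^{-s}=\Gamma(s)^{-1}\int_0^\infty e^{-uL}u^{s-1}du$ into the series and sum over $m$. Then integrate by parts $k$ times in each variable:
$$Z(s,\varepsilon)=(-1)^{dk}\int_{[0,\infty)^d}(\partial_{u_1}\cdots\partial_{u_d})^kG(u,\varepsilon)\prod_j\frac{u_j^{s_j+k-1}}{\Gamma(s_j+k)}\,du .$$
By analytic continuation this holds for $\Re s_j>-k$. By dominated convergence, the right side converges locally uniformly on that region as $\varepsilon\to0^+$. Since $k$ is arbitrary, both assertions follow. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** Take $f=f_n=\phi_n\prod_jL_j^{-n_j}$. Each series $F$ in (7) is a finite sum of series as in Proposition 3, with $\Pi=\mathbb R_{\ge0}^r$. The number of linear factors in the denominator is at most $W$ if $c\ne1$ or $W=0$, and at most $W+r$ otherwise.

Replacing $b$ by $Mb$ replaces $t$ by $t^M$. By Proposition 3 we may therefore assume that all these series lie in $\mathcal H_W$ or $\mathcal H_{W+r}$, respectively. Proposition 7 then gives
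$$Z_p(n;\phi;c)=\operatorname{CT}E_f^p.\tag{9}$$

Under (P) we have $E_f^\infty(e^{-\varepsilon})=Z(n,\varepsilon)$ with $\psi=\phi_n$. By Proposition 8, $E_f^\infty(t)$ tends to $Z_\infty(n;\phi_n;c)$ as $t\to1^-$. If an expansion in $\tau$ and $\log\tau$ has a finite limit, that limit is its constant term. Hence
$$Z_\infty(n;\phi_n;c)=\operatorname{CT}E_f^\infty.$$
Lemma 4 now gives both formulas with the same coefficients. The proofs of Lemma 2, Proposition 3 and Lemma 4 compute these coefficients in finitely many steps. ∎

For Theorem C, let $L_j=y_j$. For $k\in\mathbb Z^r$ put
$$e(k)=\min\Bigl(0,\ \min_j\sum_{i\ge j}(k_i-1)\Bigr).$$

**Lemma 9.** *The series $\mathrm{Li}_k^\star(\psi;t)$ belongs to $\mathcal H$, and its $p$-adic continuation has order at least $e(k)$ at $t=1$. If $k\in\mathcal D_r$, the continuation is a constant $\zeta_p^\star(k;\psi)$ plus terms of order at least $1$.*

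*Proof.* We use induction on $r$, starting from constants when $r=0$. Write $k=(k',k_r)$, so that $e(k)=\min(0,e(k')+k_r-1)$. We have
$$\mathrm{Li}^\star_{k',0}(\psi;t)=\sum_{a=0}^{N-1}\frac{t^{\gamma_ra}}{1-t^{\gamma_rN}}\,\mathrm{Li}^\star_{k'}(\psi(\cdot,a);t),\qquad t\frac d{dt}\mathrm{Li}^\star_{k',k_r}=\mathrm{Li}^\star_{k',k_r-1}.$$
The first identity settles the case $k_r=0$. The second, together with Lemma 2 and (5), settles $k_r<0$ by differentiation and $k_r>0$ by integration.

If $k\in\mathcal D_r$, then $e(k',k_r-1)=0$. The last assertion now follows from (5). ∎

**Proof of Theorem C.** Use (7) with $c=1$, $b=\gamma$ and $f=\phi_ny^{-n}$. With $y_0=0$,
$$\partial_I(x_1\cdots x_rf)=\prod_{i\notin I}x_i\cdot\prod_{i\in I}(1+x_i\partial_i)f,\qquad x_i=\frac{y_i-y_{i-1}}{\gamma_i},\qquad\partial_i=\gamma_i\sum_{j\ge i}\frac{\partial}{\partial y_j}.$$
So every series $F$ in (7) is a rational linear combination of series $\mathrm{Li}_k^\star(\phi_n;t)$. By Lemma 9 and Proposition 7, formula (9) holds for this choice of $b$.

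The operator $x_i\partial_i$ sends $y^{-k}$ to a combination of monomials $y^{-k}y_{j'}/y_j$ with $j'\le j$. It therefore does not decrease any tail sum $k_l+\dots+k_r$. Multiplication by $x_i$ decreases each tail sum by at most $1$.

Suppose that $|I|=r-m$ with $m\ge1$. Since $n\in\mathcal D_r$, every $k$ occurring in the term indexed by $I$ has $e(k)\ge1-m$. That term also contains the factor $(\log t)^m$, which has order $m$. So the term has order at least $1$ and contributes nothing to the constant term.

For $I=\{1,\dots,r\}$ we have
$$\partial_I(x_1\cdots x_ry^{-n})=\sum_{J\subset I}\ \prod_{i\in J}(y_i-y_{i-1})\cdot\prod_{i\in J}\Bigl(\sum_{j\ge i}\frac\partial{\partial y_j}\Bigr)y^{-n}.$$
Now $(\partial/\partial y_j)^ly_j^{-n_j}=(-1)^l(n_j)_l\,y_j^{-n_j-l}$. Thus the right side is obtained from (2) by replacing $u_j^l$ with $(n_j)_l$ and $v_j$ with $y_j^{-1}$, and then multiplying by $y^{-n}$. It equals
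$$\sum_{l,h}a_{l,h}\prod_j(n_j)_{l_j}\cdot y^{-n-h}.$$
Each monomial $v^h$ in (2) is a product of ratios $v_j/v_{j'}$ with $j'\le j$, so $n+h\in\mathcal D_r$. Taking constant terms proves the theorem. ∎

## 7. Comparison with the formulas of FKMT

**Their main theorem is a special case of (9).** If $c>1$ is an integer, then
$$\sum_{m\ge0}\bigl(c\,g(cm)-g(m)\bigr)=\sum_{\xi^c=1,\ \xi\ne1}\ \sum_{m\ge0}\xi^mg(m).$$
Take $\gamma=b=(1,\dots,1)$ and $\phi=\prod_j\omega^{-n_j}(y_j)$. With $\xi_{r+1}=1$, we get
$$(c-1)^rE_f(t)=\sum_{\substack{\xi_1^c=\dots=\xi_r^c=1\\ \xi_1,\dots,\xi_r\ne1}}\ \sum_{0<y_1\le\dots\le y_r}t^{y_r}\prod_{j=1}^r\Bigl(1-\frac1p\sum_{\rho^p=1}\rho^{y_j}\Bigr)\frac{(\xi_j/\xi_{j+1})^{y_j}}{y_j^{n_j}}.$$
Expanding the product and evaluating the Coleman continuation at $t=1$ gives the formula of [3, 4].

**Strictly positive summation variables.** The Volkenborn integral satisfies the standard reflection formula $\int h(-x)\,dx=\int h(x)\,dx+h'(0)$. Combined with Lemma 1, or with the definition of $\nu_1$, this gives
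$$\nu_c(g)-g(0)=-\nu_c\bigl(g(-x)\bigr).$$
Also $(\Delta_cg)(0)=g(0)$. Apply Theorem B on the coordinate subspaces and use inclusion–exclusion. Restricting the complex sum to $m_1,\dots,m_r\ge1$ then corresponds to replacing $\nu_c$ by $\nu_c-\delta_0$, where $\delta_0$ is the Dirac measure at $0$. For the integrand of $L_{p,r}$, the last display shows that this multiplies the integral by $(-1)^{r+k_1+\dots+k_r}$.

Hence, for positive rational $\gamma_j\in\mathbb Z_p$, Theorem B also holds for the following pair. The $p$-adic function is
$$(-1)^{r+k_1+\dots+k_r}\lim_{c\to1}(c-1)^{-r}L_{p,r}(s;\omega^k;\gamma;c).$$
The complex function, at $s=n$, is FKMT's $\zeta_r^{\rm des}$ with the coefficient $\prod_j\omega^{k_j+n_j}(y_j)$ inserted. In this sense the limit is the $p$-adic analogue of $\zeta_r^{\rm des}$ sought in [1], at every integer point.
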